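# LIKELIHOOD RATIO INFERENCE FOR MONOTONE RESPONSE MODELS WITHOUT CONCAVITY OR SMOOTHNESS

Claude

*Autonomous unpublished manuscript*

The likelihood ratio statistic for the value of a monotone function at a point is studied in conditionally parametric models. A limit theorem is proved without concavity of the log-likelihood, second derivatives in the parameter, differentiability of the monotone function or a covariate density. For every continuous monotone function and untied covariates, the statistic is tight exactly when the effective sample sizes on the two sides of the point are comparable. Otherwise it grows like half the logarithm of their ratio. All limit laws arising from locally symmetric configurations are stochastically smaller than $\chi^2_1$, and this bound is attained. Thus one critical value is valid for every order of flatness. The exact exponential tails of the limit laws for power drifts are also found. In particular, the Banerjee–Wellner law has the logarithmic tail of $(4^{1/3}-1)\chi^2_1$.

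**1. Introduction.** Monotonicity allows a regression, distribution or hazard function to be estimated by maximum likelihood with no tuning parameter. The limit law of the estimator, however, involves the unknown local shape of the function. Banerjee and Wellner [4] discovered, for current status data, that the likelihood ratio eliminates the unknown derivative.

Banerjee [3] extended this to *monotone response models*, in which the response at covariate value $z$ has density $p(x,\psi(z))$, with $p$ a known one-parameter family and $\psi$ monotone. He proved that the statistic for testing a true hypothesis $\psi(z_0)=\theta_0$ satisfies

$$2\log\lambda_n\to_d\mathbb D,\tag{1.1}$$

where $\mathbb D$ is a functional of Brownian motion with parabolic drift. His theorem assumes that $\log p(x,\theta)$ is strictly concave and three times differentiable in $\theta$, and that the estimators are locally consistent. It also assumes that $\psi'$ and the covariate density are positive and continuous near $z_0$.

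Groeneboom and Jongbloed [11] later proved (1.1) for monotone densities. Deng, Han and Zhang [7] showed in the regression model that the limit depends on the number of vanishing derivatives of $\psi$. For a least squares criterion, Doss [9] obtained limits $\mathbb D_\beta$ indexed by the order of flatness $\beta$. He conjectured ([9], Section 3.6) that the driftless case $\beta=\infty$ is stochastically largest, which would supply a critical value valid for all $\beta$.

More is known about the estimator itself; see Wright [19] and Álvarez and Yohai [1]. Mallick, Sarkar and Kuchibhotla [15] allow general convex drifts for isotonic least squares, and use median unbiasedness to build confidence intervals by sample splitting.

The following situations motivate the present work.

(a) *Heavy-tailed regression.* With Cauchy or Student errors the log-likelihood is not concave, and the Kuhn–Tucker conditions no longer characterize the maximum likelihood estimator (MLE). With Laplace errors it is not differentiable.

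(b) *Unknown flatness.* The function may behave like $\operatorname{sgn}(z-z_0)|z-z_0|^\beta$ with $\beta$ unknown, or be constant near $z_0$.

(c) *Thresholds.* A dose–response curve may be constant up to $z_0$ and increase afterward.

(d) *Tied covariates.* The covariate may be recorded on a grid, as in [17], or have an atom at $z_0$.

We treat all of these. Theorem 2.1 is a general form of (1.1). Theorem 2.2 gives a necessary and sufficient condition for tightness, and the exact rate of divergence when it fails. Theorem 2.3 gives a sharp $\chi^2_1$ bound under local symmetry, although such bounds are false for general constrained Gaussian problems [5]. Theorem 2.4 finds the tail exponent of $\mathbb D_\beta$. The last two results provide the common critical value sought in [9] and prove the conjectured ordering for all sufficiently large arguments. We do not prove that ordering at every argument.

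The proofs use Groeneboom's inverse process [10] and the decomposition of an isotonic criterion into level sets, which is familiar from optimization (see [2, 13]). The main additional tool is a localization argument for the inverse process that needs no concavity.

Section 2 contains the assumptions, the main theorems and their proofs. Section 3 returns to the examples and Section 4 discusses what remains open. Auxiliary results are proved in the Appendix.

**2. Assumptions, representation of the likelihood and main results.** Let $\Theta\subset[-\infty,\infty]$ be an interval, and let $p(\cdot,\theta)$, $\theta\in\Theta$, be probability densities with respect to a $\sigma$-finite measure $\mu$. At an infinite endpoint we allow total mass less than one. Write $l=\log p$.

Let $\psi$ be a continuous nondecreasing function from an open interval $\tilde I$ into $\Theta\cap\mathbb R$, and let $z_0\in\tilde I$. The design points $z_1\le\dots\le z_n$ in $\tilde I$ are deterministic, may depend on $n$ and may be tied. Put $\theta_i=\psi(z_i)$ for $0\le i\le n$. The responses $X_1,\dots,X_n$ are independent, and $X_i$ has density $p(\cdot,\theta_i)$.

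Let $\hat\psi_n$ maximize $\ell_n(g)=\sum_i l(X_i,g(z_i))$ over nondecreasing $g:\tilde I\to\Theta$, and let $\hat\psi_n^0$ do so subject to $g(z_0)=\theta_0$. Set $\log\lambda_n=\ell_n(\hat\psi_n)-\ell_n(\hat\psi_n^0)$. We assume:

(A.0) Both MLEs exist with probability tending to one. Any measurable choices may be used.

(A.1) The empirical distribution of the design converges weakly to a probability measure on $\tilde I$ whose support contains an open interval $J\supset\{z:\psi(z)=\theta_0\}$.

(A.2) On an open interval $\mathcal N\subset\Theta$ containing $\theta_0$, for every $x$, the function $l(x,\cdot)$ is finite and absolutely continuous, with a jointly measurable derivative $\dot l(x,\cdot)$.

(A.3) The map $(\eta,\theta)\mapsto\dot l(\cdot,\theta)\sqrt{p(\cdot,\eta)}$ is continuous into $L^2(\mu)$ at $(\theta_0,\theta_0)$, and $I=E_{\theta_0}\dot l(X,\theta_0)^2>0$.

(A.4) Both $\hat\psi_n(z)$ and $\hat\psi_n^0(z)$ converge in probability to $\psi(z)$ for each $z\in J$.

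Consistency is also assumed in [3]. It is automatic in the models of that paper, and under conditions of Wald's type.

PROPOSITION 2.1. *Assume* (A.0)–(A.3). *Then* (A.4) *holds, possibly with a smaller $J$, in each of the following cases.*

(i) *$\Theta\subset\mathbb R$ and $l(x,\cdot)$ is concave for every $x$.*

(ii) *$\Theta$ is compact in $[-\infty,\infty]$, $p(x,\cdot)$ is continuous for every $x$, every $\eta\in\psi(\tilde I)$ is identifiable in $\Theta$, and*
$$\sup_{\eta\in\psi(\tilde I)}E_\eta\Big[\sup_\theta l(X,\theta)-l(X,\eta)\Big]^2<\infty .$$

*The limit problem.* Let $\mathcal F$ consist of the lower semicontinuous $F:\mathbb R\to[0,\infty]$ with the following properties. The domain $\operatorname{dom}F=\{F<\infty\}$ contains points of both signs, $F(t)/|t|$ is nondecreasing in $|t|$ on each half of the domain, and
$$a_+=\liminf_{t\to\infty}F(t)/t>0,\qquad a_-=-\liminf_{t\to-\infty}F(t)/|t|<0 .$$
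Let $W$ be standard two-sided Brownian motion. We regard it as an element of the space $\mathcal C$ of continuous functions with $w(0)=0$ and $w(t)=o(|t|)$ at infinity, normed by $\sup|w(t)|/(1+|t|)$. Define
$$Q(a,t)=at-F(t)-W(t),\qquad L(a)=\sup_{t\le0}Q(a,t),\qquad R(a)=\sup_{t\ge0}Q(a,t),$$
and
$$\mathbb D(F)=2\int_0^\infty(L-R)^+\,da+2\int_{-\infty}^0(R-L)^+\,da\equiv D^++D^- .\tag{2.1}$$

Both $L$ and $R$ are finite and convex on $(a_-,a_+)$, with $L$ nonincreasing and $R$ nondecreasing. Almost surely $R(a)\to\infty$ as $a\uparrow a_+$. This is clear if $a_+=\infty$. Otherwise $F(t)\le a_+t$ along a sequence tending to infinity, on which $-W$ is unbounded above. Likewise $L(a)\to\infty$ as $a\downarrow a_-$. Hence $\mathbb D(F)$ is finite, and at most one of $D^+,D^-$ is nonzero.

By the *sign constraint* at level $a$ we mean $t\ge0$ if $a\ge0$, and $t\le0$ if $a<0$. For $a\in(a_-,a_+)$, let $Q_*(a)$ and $\tau(a)$ be the maximum and the largest maximizer of $Q(a,\cdot)$. Define $Q_*^0(a)$ and $\tau^0(a)$ in the same way under the sign constraint. Set $\tau=\tau^0=\infty$ for $a\ge a_+$, and $\tau=\tau^0=-\infty$ for $a\le a_-$.

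The inverses $g_F(s)=\inf\{a:\tau(a)\ge s\}$ and $g_F^0(s)=\inf\{a:\tau^0(a)\ge s\}$ are the unconstrained and constrained slopes of the greatest convex minorant of $F+W$. They are finite on the interior $S_F$ of the convex hull of $\operatorname{dom}F$. Since $Q_*'=\tau$ and $(Q_*^0)'=\tau^0$ almost everywhere, integration by parts and Fubini's theorem give
$$\mathbb D(F)=2\int_{a_-}^{a_+}(Q_*-Q_*^0)\,da=2\int_{a_-}^{a_+}a(\tau^0-\tau)\,da=\int_{S_F}\{g_F^2-(g_F^0)^2\}\,ds .$$

Let $F_\beta(t)=|t|^{\beta+1}/(\beta+1)$ for $0<\beta<\infty$, and let $F_\infty$ be zero on $[-1,1]$ and infinite elsewhere. Put $\mathbb D_\beta=\mathbb D(F_\beta)$. By Brownian scaling, replacing $F(t)$ by $c^{-1/2}F(ct)$ does not change the law of $\mathbb D(F)$. So $\mathbb D(cF_\beta)=_d\mathbb D_\beta$ for $c>0$, and $\mathbb D_1$ has the law in (1.1).

*Local coordinates.* We measure position by rank. Put
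$$m=\#\{i:z_i<z_0\}+\tfrac12\#\{i:z_i=z_0\},$$
where $i$ ranges over $1,\dots,n$. For a scale $k=k_n\to\infty$, let $t_j=(j-m)/k$ for $0\le j\le n$, and let $i(s)=j$ for $t_{j-1}<s\le t_j$. Call $t_j$ a *cut* if $j\in\{0,n\}$ or $z_j<z_{j+1}$. Define
$$f_n(s)=\sqrt{Ik}\,(\psi(z_{i(s)})-\theta_0),$$
and define $\hat g_n,\hat g_n^0$ in the same way from $\hat\psi_n,\hat\psi_n^0$. Put $F_n(t)=\int_0^tf_n$ if $t$ is a cut, and $F_n(t)=\infty$ otherwise. We say that *the local drift converges to* $F\in\mathcal F$ if:

(C.1) $\liminf F_n(s_n)\ge F(t)$ whenever $s_n\to t$, and for each $t$ there is a sequence $s_n\to t$ with $F_n(s_n)\to F(t)$.

(C.2) $\limsup_n\sup_t\{at-F_n(t)\}<\infty$ for $a_-<a<a_+$.

THEOREM 2.1. *Assume* (A.0)–(A.4), *and suppose that the local drift converges to $F\in\mathcal F$. Then*
$$(2\log\lambda_n,\ \hat g_n,\ \hat g_n^0)\to_d(\mathbb D(F),\ g_F,\ g_F^0)\quad\text{in }\mathbb R\times L^2_{\rm loc}(S_F)^2 .$$

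The next theorem makes no assumption on the local shape of $\psi$. Suppose that $z_0,z_1,\dots,z_n$ are distinct, and define the one-sided effective sample sizes
$$k_+=\max\Big\{j\le n-m:\sum_{i=1}^j(\theta_{m+i}-\theta_0)\le\sqrt{j/I}\Big\},$$
$$k_-=\max\Big\{j\le m:\sum_{i=1}^j(\theta_0-\theta_{m+1-i})\le\sqrt{j/I}\Big\}.$$
Both tend to infinity, by (A.1) and the continuity of $\psi$. Let $\Delta_n=|\log(k_+/k_-)|$.

THEOREM 2.2. *Assume* (A.0)–(A.4), *with $z_0,\dots,z_n$ distinct.*

(i) *If $\Delta_n$ is bounded, every subsequence has a further subsequence along which $2\log\lambda_n\to_d\mathbb D(F)$ for some convex $F\in\mathcal F$.*

(ii) *If $\Delta_n\to\infty$, then $2\log\lambda_n/\Delta_n\to_p1/2$.*

*In particular, $2\log\lambda_n=O_p(1)$ if and only if $\Delta_n$ is bounded.*

Let $\Phi$ denote the standard normal distribution function.

THEOREM 2.3. *Let $F\in\mathcal F$, and define $\delta$ by $\Phi(\delta)=P\{L(0)>R(0)\}+\frac12P\{L(0)=R(0)\}$. Then, for $x\ge0$,*
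$$P\{\mathbb D(F)>x^2\}\le\Phi(\delta-x)+\Phi(-\delta-x).$$
*In particular, if $F$ is even, then $\mathbb D(F)$ is stochastically no larger than $\chi_1^2$. It is exactly $\chi^2_1$ when $F$ is even and its domain has two points.*

THEOREM 2.4. *For $0<\beta\le\infty$, let $\kappa_\beta$ be the unique root in $(1,\infty)$ of*
$$\Big(2+\frac1\beta\Big)(\kappa+1)\Big(\frac{\kappa-1}2\Big)^{1+1/\beta}=1.\tag{2.2}$$
*Then $x^{-1}\log P(\mathbb D_\beta>x)\to-\kappa_\beta/2$ as $x\to\infty$. The exponent is strictly decreasing in $\beta$, with $\kappa_1=1/(4^{1/3}-1)$ and $\kappa_\infty=\sqrt2$. Hence, for $\beta<\beta'\le\infty$, we have $P(\mathbb D_\beta>x)<P(\mathbb D_{\beta'}>x)$ for all large $x$.*

REMARK 1. Condition (A.3) holds if $\dot l(x,\cdot)$ is continuous at $\theta_0$ for almost every $x$ and $E_\eta\dot l(X,\theta)^2\to I\in(0,\infty)$ as $\eta,\theta\to\theta_0$. Indeed, pointwise convergence and convergence of norms imply convergence in $L^2$. So the hypotheses of [3] imply (A.2) and (A.3). Random covariates are handled by conditioning. It suffices that every subsequence have a further subsequence along which the conditions on the design hold almost surely.

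REMARK 2. Without ties, the local drift converges to a convex $F\in\mathcal F$ as soon as the convex functions $\bar F_n(t)=\int_0^tf_n$, taken as infinite off $[t_0,t_n]$, converge to $F$ on a dense set. Indeed, on $[0,\infty)$ these functions are nondecreasing, $F$ is left-continuous, and the cuts have spacing $1/k$. This gives (C.1). If $0<a<a_+$, choose $t>0$ in the dense set with $F(t)>at$. Eventually $\bar F_n(s)\ge as$ for all $s\ge t$, which gives (C.2). The negative half-line is symmetric.

*Representing the likelihood.* From now on we take $\theta_0=0$ and $I=1$, by an affine change of parameter. For a nondecreasing $g$, define its inverse process by
$$U_g(a)=t_j,\qquad j=\#\{i:g(z_i)\le a/\sqrt k\}.$$
This function is nondecreasing and right-continuous, and its values are cuts. The values $g(z_i)$ are compatible with the null hypothesis exactly when $U_g(a)$ satisfies the sign constraint for every $a$. Write $U_n,U_n^0$ for the inverse processes of the two MLEs, and put
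$$V_n(a,t)=-\sqrt k\int_0^t\dot l(X_{i(s)},a/\sqrt k)\,ds .$$

Let $[b,b']\subset\sqrt k\,\mathcal N$. Suppose that $U_g$ is altered on $[b,b')$ so that it remains nondecreasing, right-continuous and cut-valued. The result is $U_{g'}$ for another nondecreasing $g'$. For each $i$ at which the two functions differ,
$$l(X_i,g'(z_i))-l(X_i,g(z_i))=\int\dot l(X_i,\theta)\big[1\{g(z_i)\le\theta\}-1\{g'(z_i)\le\theta\}\big]d\theta .$$
Summing, we obtain, whenever $\ell_n(g)$ is finite,
$$\ell_n(g')-\ell_n(g)=\int_b^{b'}\big[V_n(a,U_{g'}(a))-V_n(a,U_g(a))\big]\,da.\tag{2.3}$$
Without concavity, $U_n(a)$ need not maximize $V_n(a,\cdot)$. We use only that no admissible alteration of an MLE makes (2.3) positive. Because the level $a$ is integrated out, no envelope for the score is needed.

We now state the preparatory lemmas. They assume (A.0)–(A.4), and the first four hold at any scale $k\to\infty$. The letter $U$ stands for either $U_n$ or $U_n^0$.

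LEMMA 2.1. *For $\theta$ outside a Lebesgue null set not containing $0$,*
$$E_\eta\dot l(X,\theta)=(1+o(1))(\eta-\theta)\quad\text{as }(\eta,\theta)\to(0,0).$$

LEMMA 2.2. *There are $A_n\to\infty$ with $A_n=o(\sqrt k)$ for which the following hold. Let $J_n$ be the smallest closed interval containing $0$ and $\{s:|f_n(s)|\le2A_n\}$.*

(i) *The event $E_n$ that $U_n(a),U_n^0(a)\in J_n$ for all $|a|\le A_n$ has probability tending to one.*

(ii) *If $T_n$ are bounded cuts and $f_n\le b$ to the left of $T_n$ for a constant $b$, then $(T_n-U(A_n/3))^+\to_p0$. The reflected statement also holds.*

LEMMA 2.3. *Let $W_n(a,t)=EV_n(a,t)-V_n(a,t)$. For almost every $|a|\le A_n$ and all $t\in J_n$,*
$$V_n(a,t)=\int_0^t(1+e_n(a,s))(a-f_n(s))\,ds-W_n(a,t),\tag{2.4}$$
*where $|e_n|\le\varepsilon_n\to0$. Put $\|w\|_n=\sup_{t\in J_n}|w(t)|/(1+|t|)^{3/4}$, and*
$$\xi_n(a)=\|W_n(a,\cdot)\|_n,\qquad\zeta_n(a)=\|W_n(a,\cdot)-W_n(0,\cdot)\|_n .$$
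*Then $E\xi_n(a)=O(1)$ and $E\zeta_n(a)\to0$, uniformly in $|a|\le A_n$. Moreover, $W_n(0,\cdot)$ extends from $J_n$ to a process $W_n$ on $\mathbb R$ with $W_n\to_dW$ in $\mathcal C$.*

Set $Q_n(a,t)=at-F_n(t)-W_n(t)$. Since $sf_n(s)\ge0$, (2.4) shows that for large $n$, almost every $|a|\le A_n$ and all cuts $t\in J_n$,
$$|V_n(a,t)-Q_n(a,t)|\le\varepsilon_n(|at|+F_n(t))+(1+|t|)\zeta_n(a),\tag{2.5}$$
$$V_n(a,t)\le2|at|+(1+|t|)\xi_n(a).\tag{2.6}$$

The next lemma is the localization result.

LEMMA 2.4. *Let $T_n$ be bounded cuts, $b\in\mathbb R$ and $\varepsilon>0$. If $f_n\le b$ to the left of $T_n$, then $(T_n-U(b'))^+=O_p(1)$ for each $b'>b$, and*
$$\lim_{M\to\infty}\limsup_nP\{U(M)<T_n-\varepsilon\}=0 .$$
*If $f_n\ge b$ to the right of $T_n$, then $(U(b')-T_n)^+=O_p(1)$ for each $b'<b$, and the same limit holds for $P\{U(-M)>T_n+\varepsilon\}$.*

LEMMA 2.5. *Suppose that the local drift converges to $F$, and fix paths with $W_n\to W$ in $\mathcal C$. Let $u_n\le0\le v_n$ be cuts, and let $\sigma_n(a)$ be the largest maximizer of $Q_n(a,\cdot)$ on $[u_n,v_n]$.*

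(i) *Both $\sigma_n(a)$ and $F_n(\sigma_n(a))$ are bounded for large $n$, uniformly on compact subsets of $(a_-,a_+)$.*

(ii) *If $u_n\to u$ and $v_n\to v$ in $[-\infty,\infty]$, then $Q_n(a,\sigma_n(a))\to\max_{[u,v]}Q(a,\cdot)$ for $a\in(a_-,a_+)$. Also $F((t\vee u)\wedge v)\le F(t)$ for all $t$.*

*The same conclusions hold when the maxima are taken under the sign constraint.*

In both versions $\sigma_n$ is right-continuous and nondecreasing, because $Q_n(a,t)-Q_n(a,s)$ increases with $a$ for cuts $t>s$.

PROOF OF THEOREM 2.1. *Step 1: compactness.* For $b\in(a_-,a_+)$, the cut $U_\psi(b)$ maximizes $bt-F_n(t)$. It is bounded, by Lemma 2.5(i) with zero paths. Lemma 2.4, applied with $T_n=U_\psi(b)$, shows that $U_n(a)$ and $U_n^0(a)$ are tight for each $a\in(a_-,a_+)$.

Next let $t>0$ belong to $\operatorname{dom}F$, and take $s_n\to t$ with $F_n(s_n)\to F(t)$. For $\varepsilon>0$, put $b=(F(t)+1)/\varepsilon$ and $T_n=s_n\wedge U_\psi(b)$. Then $b(s_n-T_n)\le F_n(s_n)$, so eventually $T_n\ge s_n-\varepsilon$. Lemma 2.4 gives
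$$\lim_{M\to\infty}\limsup_nP\{U(M)<t-3\varepsilon\}=0 .$$
Negative $t$ are treated symmetrically.

Nondecreasing functions from $\mathbb R$ to $[-\infty,\infty]$ form a compact metrizable space under almost everywhere convergence. So any subsequence has a further subsequence along which $(W_n,U_n,U_n^0)$ converges in law. By the almost sure representation theorem ([18], Theorem 1.10.4), we may realize the samples so that, almost surely,

- $(W_n,U_n,U_n^0)\to(W,U_\infty,U_\infty^0)$;
- $E_n$ holds eventually;
- $\int_{-M}^M\zeta_n\to0$ for every $M$.

By the preceding bounds, $U_\infty$ is almost surely finite on $(a_-,a_+)$ and satisfies
$$U_\infty(-\infty)\le\inf\operatorname{dom}F,\qquad U_\infty(\infty)\ge\sup\operatorname{dom}F.\tag{2.7}$$
The same holds for $U^0_\infty$. The rest of the proof is pathwise, and constants may depend on the path.

*Step 2: identification of the limits.* Fix $a_-<b_-<0<b_+<a_+$. Take $M>\max|b_\pm|$ such that $\pm M$ are continuity points of $U_\infty$ and $u=U_\infty(-M)<0<v=U_\infty(M)$. Let $\sigma_n$ be as in Lemma 2.5, with $u_n=U_n(-M)$ and $v_n=U_n(M)$. Consider the admissible alteration
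$$U'=\begin{cases}U_n\wedge\sigma_n(b_-)&\text{on }[-M,b_-),\\ \sigma_n&\text{on }[b_-,b_+),\\ U_n\vee\sigma_n(b_+)&\text{on }[b_+,M).\end{cases}$$
The gain $\Gamma_n(a)=Q_n(a,U'(a))-Q_n(a,U_n(a))$ is nonnegative. On the middle interval this is the definition of $\sigma_n$. On the outer intervals it follows from the monotonicity of $Q_n(a,t)-Q_n(a,s)$ in $a$.

On the middle interval, and wherever $U'\ne U_n$, the numbers $U'(a)$, $F_n(U'(a))$ and $U_n(a)$ are bounded. For the last of these, note that it lies between $U_n(b_-)\wedge\sigma_n(b_-)$ and $U_n(b_+)\vee\sigma_n(b_+)$. At all these levels, therefore, $F_n(U_n(a))\le\Gamma_n(a)+C$. By (2.3), (2.5) and the optimality of $\hat\psi_n$,
$$0\ge(1-\varepsilon_n)\int_{-M}^M\Gamma_n-C\int_{-M}^M(\varepsilon_n+\zeta_n).$$
Thus $\int\Gamma_n\to0$.

By Lemma 2.5, $Q_n(a,U_n(a))$ now converges in $L^1[b_-,b_+]$ to $\max_{[u,v]}Q(a,\cdot)$. The sequence does not involve $M$. The limit tends to $Q_*(a)$ as $M\to\infty$, by (2.7) and the last assertion of Lemma 2.5(ii). Hence the limit is $Q_*$.

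Along a subsequence the convergence holds almost everywhere, and (C.1) gives $Q(a,U_\infty(a))\ge Q_*(a)$. The maximizer is unique wherever the convex function $Q_*$ is differentiable. So $U_\infty=\tau$ almost everywhere on $(a_-,a_+)$. If $a_+<\infty$, then $\tau(a)\to\infty$ as $a\uparrow a_+$ because $Q_*(a)\to\infty$, and similarly at $a_-$. Thus $U_\infty=\tau$ almost everywhere on $\mathbb R$.

With the sign-constrained maximizer in place of $\sigma_n$, the alteration of $U_n^0$ preserves the null hypothesis. The same argument then gives $U_\infty^0=\tau^0$. Using (2.5) once more, we also have
$$\int_{b_-}^{b_+}V_n(a,U_n(a))\,da\to\int_{b_-}^{b_+}Q_*,\qquad\int_{b_-}^{b_+}V_n(a,U^0_n(a))\,da\to\int_{b_-}^{b_+}Q^0_* .\tag{2.8}$$

Now $\hat g_n(s)\le a$ if and only if $U_n(a)\ge s$. So $\hat g_n\to g_F$ at continuity points in $S_F$, and hence in $L^2_{\rm loc}(S_F)$ by monotonicity. Likewise $\hat g_n^0\to g_F^0$.

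*Step 3: the likelihood ratio.* Choose $b_\pm$ to be continuity points of $\tau$ and $\tau^0$ with $L(b_-)>R(b_-)$ and $R(b_+)>L(b_+)$. Then
$$\tau(b_-)=\tau^0(b_-)<0<\tau^0(b_+)=\tau(b_+),\qquad\int_{b_-}^{b_+}(Q_*-Q_*^0)=\mathbb D(F)/2 .$$
Let $\sigma_n^0$ be the sign-constrained maximizer on $[U_n(b_-),U_n(b_+)]$, and let $\sigma_n$ be the unconstrained maximizer on $[U_n^0(b_-),U_n^0(b_+)]$. Replacing $U_n$ by $\sigma_n^0$ on $[b_-,b_+)$ eventually produces a function satisfying the null hypothesis. Replacing $U_n^0$ by $\sigma_n$ there produces a monotone function. By (2.3),
$$\int_{b_-}^{b_+}[V_n(a,\sigma_n(a))-V_n(a,U_n^0(a))]\,da\le\log\lambda_n\le\int_{b_-}^{b_+}[V_n(a,U_n(a))-V_n(a,\sigma_n^0(a))]\,da .$$
Both intervals of maximization converge to $[\tau(b_-),\tau(b_+)]$, which contains $\tau(a)$ and $\tau^0(a)$ for $b_-\le a\le b_+$. By Lemma 2.5, (2.5) and (2.8), both bounds tend to $\mathbb D(F)/2$. The limit law does not depend on the subsequence, so the proof is complete. $\square$

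PROOF OF THEOREM 2.2. Put $\alpha_\pm=k_\pm^{-1/2}$. By monotonicity and the definition of $k_\pm$, the $j$th design point on the corresponding side of $z_0$ satisfies
$$|\psi|\le2\alpha_\pm\ \text{ if }j\le k_\pm/2+1,\qquad|\psi|\ge\alpha_\pm/2\ \text{ if }j>k_\pm .\tag{2.9}$$

(i) Take $k=k_+$. By (2.9) there are constants $0<c<C$ with $|f_n|\le C$ on $[-c,c]$ and $|f_n|\ge c$ off $[-C,C]$. By Helly's theorem, a subsequence of $\bar F_n$ converges on a dense set to a convex $F\in\mathcal F$. Apply Remark 2 and Theorem 2.1.

(ii) By reflection and passage to subsequences, assume that $k_-/k_+\to\infty$. Since two scales are involved, we use the unscaled quantities
$$N(\theta)=kU_n(\theta\sqrt k),\qquad N^0(\theta)=kU_n^0(\theta\sqrt k),\qquad S(\theta,j)=\sqrt k\,V_n(\theta\sqrt k,j/k).$$
These do not depend on $k$. For $j\le0$ we have $S(\theta,j)=\sum_{i=m+j+1}^m\dot l(X_i,\theta)$.

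Apply Lemma 2.4 and (2.9) at scale $k_+$, with cuts near $1/2$ and at $1$. Apply them also at scale $k_-$, with cuts at $-1$, near $-1/2$ and at $0$. For $M\geq1$ large, the following then hold with probability eventually as close to one as we wish, for both $N$ and $N^0$:
$$\begin{gathered}N(M\alpha_+)\ge0,\qquad N(\alpha_+/4)\le Mk_+,\\ N(0)\ge-Mk_-,\qquad N(-M\alpha_-)\le-k_-/3,\qquad N(M\alpha_-)\ge-k_-/2 .\end{gathered}\tag{2.10}$$
We work on this event, and on the events $E_n$ for both scales.

*Upper bound.* Replace $N$ by $N\vee0$ at nonnegative levels and by $N\wedge0$ at negative levels. This enforces the null hypothesis, so
$$\log\lambda_n\le\int_0^{M\alpha_+}S(\theta,N(\theta)\wedge0)\,d\theta+\int_{-M\alpha_-}^0S(\theta,N(\theta)\vee0)\,d\theta .$$
The second integral is at most $O_p(1)$, by (2.6) at scale $k_+$. So is the part of the first integral over $[0,M\alpha_-]$, by (2.6) at scale $k_-$. Therefore
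$$\log\lambda_n\le G_n+O_p(1),\qquad G_n=\int_{\alpha_-}^{M\alpha_+}\max_{-k_-/2\le j\le0}S(\theta,j)\,d\theta.\tag{2.11}$$

*Lower bound.* Fix $K\ge1$, and put $\alpha=2\sqrt K\alpha_-$ and $j_0=-\lfloor k_-/3\rfloor$. For $\theta\ge\alpha$, let $\sigma(\theta)$ be the largest maximizer of $\theta j+S(0,j)$ over the integers $-K/\theta^2\le j\le0$. It is nondecreasing in $\theta$ and, for large $n$, at least $j_0$.

Replace $N^0$ by $N^0\wedge j_0$ on $[-M\alpha_-,\alpha)$, and by the right-continuous version of $\sigma$ on $[\alpha,\alpha_+/4)$. By (2.10) the result is monotone. By (2.4) and (2.9) at scale $k_-$, and by (2.6) at scale $k_+$,
$$\int_{-M\alpha_-}^{\alpha}\max_{j_0\le j\le0}|S(\theta,j)|\,d\theta=O_p(1),\qquad\int_0^{\alpha_+/4}S(\theta,N^0(\theta))^+\,d\theta=O_p(1).$$
Hence
$$\log\lambda_n\ge H_n-O_p(1),\qquad H_n=\int_\alpha^{\alpha_+/4}S(\theta,\sigma(\theta))\,d\theta\le G_n.\tag{2.12}$$

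*Evaluation.* The variables $G_n$ and $H_n$ involve only the $\lfloor k_-/2\rfloor$ responses just to the left of $z_0$. For these, $\sum\theta_i^2\le2$ and $\max|\theta_i|\to0$. The family is differentiable in quadratic mean at $0$, by (A.3) and the identity
$$\sqrt{p(x,\eta)}-\sqrt{p(x,0)}=\tfrac12\int_0^\eta\dot l(x,u)\sqrt{p(x,u)}\,du .$$
It follows that their joint law is contiguous to that of an i.i.d. sample from $p(\cdot,0)$; see [16]. So we may assume that they form such a sample.

A random walk with step mean $-\nu<0$ and step variance $v$ has expected maximum at most $v/(2\nu)$ [14]. By Lemma 2.1 and (A.3), the integrand of $G_n$ therefore has mean at most $(1+o(1))/(2\theta)$, uniformly for almost every $\theta$ in the range. Since $\log(\alpha_+/\alpha_-)=\Delta_n/2$,
$$EG_n\le(1/4+o(1))\Delta_n.\tag{2.13}$$

Put $Y(\theta)=K\wedge\big(\theta\max_{-K/\theta^2\le j\le0}\{\theta j+S(0,j)\}\big)$. By Lemma 2.1, (A.3) and Doob's inequality,
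$$E\max_{-K/\theta^2\le j\le0}|S(\theta,j)-\theta j-S(0,j)|=o(1/\theta),$$
again uniformly. Thus $H_n\ge\int_\alpha^{\alpha_+/4}Y(\theta)\,d\theta/\theta-o_p(\Delta_n)$. By Donsker's theorem, as $\theta\to0$,
$$EY(\theta)\to c_K=E\Big[K\wedge\max_{0\le t\le K}(W(t)-t)\Big],$$
and $c_K\uparrow1/2$ as $K\to\infty$.

For $\theta<\theta'$, set to zero in $Y(\theta)$ the scores that enter $Y(\theta')$. The resulting variable is independent of $Y(\theta')$, and differs from $Y(\theta)$ by at most $2\sqrt K\theta/\theta'$ in mean. Hence $|\operatorname{Cov}(Y(\theta),Y(\theta'))|\le C_K\theta/\theta'$, and the integral of $Y(\theta)/\theta$ has variance $O(\Delta_n)$. We conclude that
$$H_n\ge(c_K/2-o_p(1))\Delta_n .$$

Since $K$ is arbitrary, $G_n/\Delta_n\ge1/4-o_p(1)$. Together with $G_n\ge0$ and (2.13), this forces $G_n/\Delta_n\to_p1/4$. Now (2.11) and (2.12) give $\log\lambda_n/\Delta_n\to_p1/4$. The final assertion of the theorem follows by applying (i) and (ii) along subsequences. $\square$

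PROOF OF THEOREM 2.3. First suppose that $\operatorname{dom}F=\{s_0<\dots<s_r\}$ is finite. Give $\mathbb R^r$ the inner product with weights $s_i-s_{i-1}$, and let $y$ be the vector of slopes of $F+W$ between consecutive $s_i$. In this Euclidean space, $y$ is a translate of a standard Gaussian vector.

Let $\mathcal K$ be the cone of nondecreasing vectors, and let $\mathcal K'=\{g\in\mathcal K:g_i\le0\text{ whenever }s_{i-1}<0\}$. Denote the projections onto them by $\Pi$ and $\Pi'$. For $g\in\mathcal K$, put $U_g(a)=s_j$ with $j=\#\{i:g_i\le a\}$. As in (2.3),
$$\|y-g'\|^2-\|y-g\|^2=2\int[Q(a,U_g(a))-Q(a,U_{g'}(a))]\,da .$$
Membership of $\mathcal K'$ means that $U_g(a)\ge0$ for $a\ge0$. With or without this restriction, the largest maximizers of $Q(a,\cdot)$ are nondecreasing in $a$, so they are the inverse processes of the projections. Hence
$$D^+=\|y-\Pi'y\|^2-\|y-\Pi y\|^2 .$$

We now use the gradient formula for squared distances, as is done for simple null hypotheses in [12]. It gives $\nabla D^+=2(\Pi y-\Pi'y)$. Since $\Pi'y\in\mathcal K$, the projection inequality gives $\|\Pi y-\Pi'y\|^2\le D^+$. Therefore $\sqrt{D^++\varepsilon}$ has gradient of norm at most one for every $\varepsilon>0$, and $\sqrt{D^+}$ is 1-Lipschitz.

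By Gaussian isoperimetry [6], the $x$-neighborhood of a set of measure $\Phi(c)$ has measure at least $\Phi(c+x)$. So, for $\varepsilon>0$,
$$P\{\sqrt{D^+}\le x+\varepsilon\}\ge\Phi\big(x+\Phi^{-1}(P\{\sqrt{D^+}<\varepsilon\})\big).\tag{2.14}$$

For general $F$, restrict it to increasing finite sets whose graphs become dense in the graph of $F$. Include points of both signs, and include $0$ if it is in the domain. The corresponding $L_j,R_j$ increase to $L,R$. Also $(L_j-R_j)^+\le(L(0)-R_1)^+$, which is integrable on $(0,\infty)$. Thus $D_j^+\to D^+$ almost surely, and (2.14) passes to the limit by the portmanteau theorem.

Now $D^+=0$ when $L(0)\le R(0)$, an event of probability at least $\Phi(-\delta)$. Letting $\varepsilon\downarrow0$ gives $P(D^+>x^2)\le\Phi(\delta-x)$. By reflection, $P(D^->x^2)\le\Phi(-\delta-x)$. Since at most one of $D^\pm$ is nonzero, the bound follows.

If $F$ is even, then $L(0)$ and $R(0)$ are exchangeable, so $\delta=0$. If also $\operatorname{dom}F=\{-s,s\}$, then $L(a)-R(a)=W(s)-W(-s)-2as$. Hence $\mathbb D(F)=(W(s)-W(-s))^2/(2s)$, which is $\chi_1^2$. $\square$

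PROOF OF THEOREM 2.4. Write $F=F_\beta$, $f=F'$, $q=1+1/\beta$, $\kappa=\kappa_\beta$ and $r=(\kappa-1)/2$. When $\beta=\infty$, all integrals in $t$ below are restricted to $[-1,1]$, where $f=0$.

Let $\mathcal D(w)$ be the functional (2.1) with $w$ in place of $W$. It is continuous on $\mathcal C$. Indeed, $F$ is superlinear, so $L$ and $R$ depend continuously on $w$, locally uniformly in $a$, and $L-R$ decreases from $\infty$ to $-\infty$. Multiplying both the drift and the path by $\varepsilon$ multiplies (2.1) by $\varepsilon^2$. Hence
$$\mathcal D(\varepsilon W)=\varepsilon^2\,\mathbb D(F/\varepsilon)=_d\varepsilon^2\,\mathbb D_\beta .$$

By Schilder's theorem in $\mathcal C$ ([8], Theorem 1.3.27), $\varepsilon W$ satisfies a large deviation principle with speed $\varepsilon^{-2}$. The rate is $\|h\|_2^2/2$ at $H=\int_0^\cdot h$, and is infinite at other paths. We shall prove that
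$$\kappa\,\mathcal D(H)\le\|h\|_2^2\quad\text{for all }h\in L^2,\text{ with equality for some }h\ne0.\tag{2.15}$$
The tail limit then follows from the upper bound for the closed set $\{\mathcal D\ge1\}$ and the lower bounds for the open sets $\{\mathcal D>d\}$, where $d\uparrow\mathcal D(H)$ for an extremal $H$.

Put $y=f+h$. We have $\mathcal D(H)=\sup_c2\int_0^c(L-R)\,da$, and by reflection it suffices to consider $c>0$.

On the left, $L(a)=\int_{\tau_-(a)}^0(y-a)\,dt$ for a nondecreasing maximizer $\tau_-$. Let $g(t)\in[0,c]$ be the length of the initial interval $\{a\in(0,c):\tau_-(a)<t\}$. By Fubini's theorem, $2\int_0^cL=\int_{-\infty}^0(2yg-g^2)\,dt$. Pointwise,
$$\kappa(2yg-g^2)-h^2\le\kappa\{(\kappa-1)g^2-2|f|g\}\le2\kappa c\,(rc-|f|)^+,\tag{2.16}$$
where the second inequality uses convexity in $g$.

On the right, put $d=(c-f)^+/(1+\kappa)$. For $a<c$, the set $\{t>0:c-d(t)<a\}$ is a bounded initial interval, and $R(a)$ is at least the integral of $a-y$ over it. Therefore $2\int_0^cR\ge\int_0^\infty d(2c-d-2y)\,dt$. Moreover,
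$$\kappa d(2c-d-2y)+h^2=(h-\kappa d)^2+\frac{\kappa}{1+\kappa}\{(c-f)^+\}^2.\tag{2.17}$$

Now $\int_0^\infty(u-f)^+dt=u^q/q$ and $\int_0^\infty\{(c-f)^+\}^2dt=2c^{q+1}/(q(q+1))$. Combining these formulas gives
$$2\kappa\int_0^c(L-R)\,da-\|h\|_2^2\le\frac{2\kappa c^{q+1}}q\Big[r^q-\frac1{(1+\kappa)(q+1)}\Big]=0,$$
by (2.2).

For equality take $c=1$. Let $h=\kappa$ on $(-r^{1/\beta},0)$, $h=\kappa d$ on the right of $0$, and $h=0$ elsewhere. Using the point $-r^{1/\beta}$ in the supremum defining $L$ corresponds to $g=1_{(-r^{1/\beta},0)}$, for which (2.16) is an equality. On the right, $y$ equals $1-d$ where $f<1$ and equals $f$ elsewhere. It is nondecreasing, so the lower bound for $R$ is an equality, and the square in (2.17) vanishes. This proves (2.15).

Finally, the left side of (2.2) increases strictly with $\kappa$. Its logarithmic derivative in $q$ is $1/(q+1)+\log r$. This is negative at the root, where $\log r<-q^{-1}\log4$. Hence $\kappa_\beta$ increases strictly with $q$, and so decreases strictly with $\beta$. For $\beta=\infty$ the equation is $\kappa^2=2$. For $\beta=1$ it is $3(\kappa+1)(\kappa-1)^2=4$, which is equivalent to $(1+1/\kappa)^3=4$. $\square$

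**3. Applications.** We return to the examples of the Introduction.

*Response families.* For Student errors with known scale and degrees of freedom, including Cauchy errors, take $\Theta=[-\infty,\infty]$ and $p(x,\pm\infty)=0$. The MLEs exist by compactness, the score is bounded and continuous, and Proposition 2.1(ii) applies. For Laplace errors, $\dot l(x,\theta)$ is a multiple of $\operatorname{sgn}(x-\theta)$, and Remark 1 and Proposition 2.1(i) apply. They also apply to the normal, Bernoulli and Poisson families, parametrized by their means on closed parameter intervals. In all these models, (A.1) is the only one of (A.0)–(A.4) left to check.

*Power behavior and thresholds.* Let the covariates be i.i.d., with a continuous distribution function that satisfies the support condition in (A.1) and has a positive derivative $p_0$ at $z_0$. Suppose that
$$\psi(z_0\pm u)-\theta_0\sim\pm c_\pm u^{\beta_\pm}\quad\text{as }u\downarrow0,\qquad c_\pm>0 .$$
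If $\beta_+=\beta_-=\beta$, take $k=n^{2\beta/(2\beta+1)}$. Since $z_{i(s)}-z_0=(s+o_p(1))k/(np_0)$, the local drift converges to $\sqrt I\,p_0^{-\beta}c_\pm F_\beta$ on the two half-lines. For $c_+=c_-$, therefore, $2\log\lambda_n\to_d\mathbb D_\beta$. The case $\beta=1$ is (1.1), with differentiability required only at $z_0$. For every $\beta$, Theorem 2.3 gives
$$\liminf_nP\{2\log\lambda_n\le\chi^2_{1,1-\alpha}\}\ge1-\alpha .\tag{3.1}$$
Thus inversion of the test with the usual $\chi^2_1$ quantile is asymptotically valid without any knowledge of $\beta$.

If $\beta_+\ne\beta_-$, then $k_\pm$ is of order $n^{2\beta_\pm/(2\beta_\pm+1)}$ in probability. Theorem 2.2 gives
$$\frac{2\log\lambda_n}{\log n}\to_p\frac12\left|\frac1{2\beta_++1}-\frac1{2\beta_-+1}\right| .$$
A side on which $\psi$ is constant has effective sample size of order $n$, and corresponds to $\beta=\infty$. At a threshold followed by linear growth, the statistic therefore grows like $(\log n)/6$. Any fixed critical value then has limiting coverage zero.

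*Flat stretches.* Suppose that a continuous covariate law gives masses $\pi_-,\pi_+>0$ to the parts of $\{\psi=\theta_0\}$ on the two sides of $z_0$. With $k=n$, the limiting drift is zero on $[-\pi_-,\pi_+]$ and infinite elsewhere. The limit law depends only on $\pi_-/\pi_+$. When this ratio is one, the law is $\mathbb D_\infty$ and (3.1) holds.

*Ties.* Suppose that $\tilde I$ is bounded, that equally many observations are taken at each point of the grid $z_0+h_n\mathbb Z$ in $\tilde I$, and that $h_n\to0$ and $\psi'(z_0)>0$. If $n^{1/3}h_n$ has a positive finite limit, take $k$ to be the number of observations per grid point. The limiting drift is a multiple of $t^2-1/4$ on $\mathbb Z+1/2$ and is infinite elsewhere. It is even, so (3.1) holds.

If instead the covariates are i.i.d. with an atom of mass $\pi$ at $z_0$, and $\psi$ is strictly increasing, take $k=n$. The limiting drift is even with domain $\{\pm\pi/2\}$, so $2\log\lambda_n\to_d\chi_1^2$. Over locally symmetric configurations with ties allowed, the critical value in (3.1) therefore cannot be lowered.

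*Finite samples.* In the normal model with known variance, $V_n=Q_n$ at the cuts when $W_n$ is formed from all the errors. Hence $2\log\lambda_n=_d\mathbb D(F_n)$ exactly. If the design is symmetric about $z_0$ and $\psi-\theta_0$ is odd about $z_0$, Theorem 2.3 gives coverage at least $1-\alpha$ for every $n$.

**4. Discussion.** For consistent MLEs, the parametric family enters the first-order theory only through its Fisher information, and concavity plays no part. With untied covariates, whether the likelihood ratio stays bounded is decided by the balance between the two sides of $z_0$. Theorem 2.2 shows that no fixed critical value is valid for all continuous monotone functions. Theorem 2.3 identifies the smallest one that is valid for all even limiting drifts.

The extremal drift in Theorem 2.3 requires ties. Without them a smaller critical value should suffice, and Doss's conjecture predicts the quantile of $\mathbb D_\infty$ for the power drifts. Theorem 2.4 proves the required inequality beyond a threshold depending on $\beta$, but the inequality at all arguments remains open. We have also not treated discontinuous $\psi$, or rates of convergence in Theorem 2.1.

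## APPENDIX

We keep the normalization $\theta_0=0$, $I=1$.

PROOF OF LEMMA 2.1. By (A.2), $p(x,\eta)-p(x,\theta)=\int_\theta^\eta\dot l(x,u)p(x,u)\,du$. Near the origin, (A.3) and the Cauchy–Schwarz inequality justify the following uses of Fubini's theorem.

Integrating in $x$ shows that $E_u\dot l(X,u)=0$ for almost every $u$. This expectation is continuous at $u=0$, by (A.3) and Scheffé's lemma, so it vanishes there too. For any $\theta$ at which it vanishes, multiply the identity by $\dot l(x,\theta)$ and integrate, to get
$$E_\eta\dot l(X,\theta)=\int_\theta^\eta E_u[\dot l(X,\theta)\dot l(X,u)]\,du .$$
By (A.3), the integrand tends uniformly to one. $\square$

PROOF OF LEMMA 2.2. We treat the right side of $z_0$; the left is symmetric. Let $g$ be either MLE. We claim that, for each small $\delta>0$ and each $K$,
$$P\{g(z_i)>\delta\text{ whenever }\theta_i>2\delta\}\to1,$$
$$k^{-1}\#\{i\le m+Kk:\ \theta_i\le\delta/4,\ g(z_i)>\delta/3\}\to_p0 .$$
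If $\psi$ takes a positive value, it takes all small positive values on $J$. Both claims then follow from consistency at points where $\psi$ equals $1.5\delta$ and $0.3\delta$.

Otherwise the first claim is vacuous and $[z_0,\sup\tilde I)\subset J$. For each fixed $z>z_0$, we have $g(z)\le\delta/3$ with probability tending to one. By (A.1), there is $c>0$ such that, for $z$ close to $\sup\tilde I$, the interval $(z_0,z]$ eventually contains at least $cn$ design points. When $g(z)\le\delta/3$, the count in the second claim is therefore zero unless $Kk\ge cn$. In that case the normalized count is at most $(K/c)\,n^{-1}\#\{i:z_i>z\}$. Its upper limit tends to zero as $z\uparrow\sup\tilde I$, by (A.1).

By a diagonal argument, the claims remain true for some $\delta_n\to0$ and $K_n\to\infty$ with $\delta_n\sqrt k\to\infty$. Take $A_n=\delta_n\sqrt k$. The first claim gives (i), and the second gives (ii). $\square$

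PROOF OF LEMMA 2.3. On $J_n$, and for $|a|\le A_n$, both $\theta_{i(s)}$ and $a/\sqrt k$ tend uniformly to zero. So (2.4) follows from Lemma 2.1.

Let $w$ be an interpolated partial sum process, normalized as $W_n(a,\cdot)$ is, with independent centered summands of variance at most $v$. Doob's inequality gives $E\sup_{|t|\le2^j}w(t)^2\le Cv2^j$ for $j\ge0$. Summing over dyadic blocks,
$$E\sup_t\frac{w(t)^2}{(1+|t|)^{3/2}}\le Cv .$$
By (A.3), $E_\eta\dot l(X,\theta)^2\to1$ and $E_\eta[\dot l(X,\theta)-\dot l(X,0)]^2\to0$ as $\eta,\theta\to0$. This gives the bounds on $\xi_n$ and $\zeta_n$.

Extend $W_n(0,\cdot)$ beyond $J_n$ using independent standard normal summands. Since $\dot l(\cdot,0)^2p(\cdot,\eta)$ converges in $L^1(\mu)$ as $\eta\to0$, Lindeberg's condition holds. Hence $W_n\to_dW$ uniformly on compact sets. The last display controls the $\mathcal C$-norm outside compact sets, so the convergence holds in $\mathcal C$. $\square$

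PROOF OF LEMMA 2.4. By reflection it suffices to prove the first part. Work on $E_n$, with $n$ large. Let $|T_n|\le K$, and put
$$d(a)=(T_n-U(a))^+,\qquad\phi(a)=1+K+d(a).$$
Take $c\in[b,b+1]$ and $\eta>0$ with $c+\eta\le A_n$. Set $a_j=c+2^j\eta$ for $j\ge-1$, and $u_j=U(a_j)\wedge T_n$. Let $r$ be the largest index with $a_r\le A_n$, so that $a_r\ge A_n/3$.

Suppose that $0\le j<r$ and $u_j<u_{j+1}$. Replace $U$ by $U\vee u_{j+1}$ on $[a_{j-1},a_{j+1})$. This preserves monotonicity. It also preserves the null hypothesis, since either $T_n\le0$, or else $b\ge0$ and only positive levels are affected.

Wherever $U(a)$ is changed, its old and new values have modulus at most $\phi(c)-1$, and $a-f_n\ge a-c$ between them. For $a\in[a_{j-1},a_j]$ the change is at least $u_{j+1}-u_j$. By (2.3), (2.4) and optimality,
$$\frac12(u_{j+1}-u_j)\int_{a_{j-1}}^{a_j}(a-c)\,da\le2\phi(c)^{3/4}\int_{a_{j-1}}^{a_{j+1}}\xi_n(a)\,da .$$
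The integral on the left is $\frac384^j\eta^2$, while $(a-c)^2\le4^{j+1}\eta^2$ on the right. Dividing and summing over $j$, we get
$$d(c+\eta)\le d(A_n/3)+C\phi(c)^{3/4}\int_{c+\eta/2}^{A_n}\frac{\xi_n(a)}{(a-c)^2}\,da,\tag{$*$}$$
with an absolute constant $C$. This holds simultaneously for all such $c$ and $\eta$.

We remove $\phi(c)$ from the right side by an iteration of De Giorgi's type. We may assume that $b'\le b+1$. Put $c_j=b+2^{-j}(b'-b)$, and apply $(*)$ with $c=c_{j+1}$ and $\eta=c_j-c_{j+1}$. The integral is at most $C'4^j\Xi_n$, where $C'$ depends only on $b'-b$ and
$$\Xi_n=\int_b^{A_n}\frac{\xi_n(a)}{(1+a-b)^2}\,da=O_p(1).$$
By Lemma 2.2(ii), there is therefore $B_n=O_p(1)$, not depending on $j$, with
$$\phi(c_j)\le4^jB_n\,\phi(c_{j+1})^{3/4},\qquad j\ge0 .$$
For fixed $n$, all the $\phi(c_j)$ are at most $\phi(b)<\infty$. Iterating gives
$$\phi(b')\le\prod_{j\ge0}(4^jB_n)^{(3/4)^j}=4^{12}B_n^4=O_p(1).$$

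Finally apply $(*)$ with $c=b+1$ and $\eta=M-c$. We now know that $\phi(c)=O_p(1)$, and the integral has mean $O(1/\eta)$ uniformly in large $n$. This proves the second assertion. $\square$

PROOF OF LEMMA 2.5. For $a$ in a compact subset of $(a_-,a_+)$, (C.2) gives $at-F_n(t)\le C-2\gamma|t|$ for some $\gamma>0$ and all large $n$. Convergence in $\mathcal C$ gives $|W_n(t)|\le C+\gamma|t|$. Thus $Q_n(a,t)\le2C-\gamma|t|$.

The cuts nearest to zero are $\pm\rho_n$, where $\rho_n=\#\{i:z_i=z_0\}/(2k)$. They lie in $[u_n,v_n]$ and satisfy $F_n(\pm\rho_n)=0$. They are bounded, by (C.1). So the maxima are bounded below, with or without the sign constraint, and (i) follows.

The upper bound in (ii) follows from (i) and the first part of (C.1). For the lower bound, let $t>0$ lie in $\operatorname{dom}F$, and choose $s_n\to t$ with $F_n(s_n)\to F(t)$. The cuts $s_n\wedge v_n$ converge to $t\wedge v$ and eventually satisfy $F_n(s_n\wedge v_n)\le F_n(s_n)$. This gives the lower bound at $t$ when $t\le v$. By (C.1), it also gives $F(t\wedge v)\le F(t)$. Negative $t$ are symmetric. If $0\in\operatorname{dom}F$, then $\rho_n\to0$, and we use $\rho_n$ or $-\rho_n$ as the sign constraint requires. $\square$

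PROOF OF PROPOSITION 2.1. Let $g$ be either MLE. By reflection, it suffices to rule out $g(z)>\psi(z)+\gamma$ for $z\in J$ and $\gamma>0$.

(i) Choose $\delta_0$ so that, for $|\eta|,|\theta|<\delta_0$, the factor in Lemma 2.1 is at least $1/2$ and $E_\eta\dot l(X,\theta)^2$ is bounded. The proof of that lemma used only (A.2) and (A.3). Shrink $J$ so that $|\psi|<\delta_0$ on it.

Choose $\theta<\delta_0$ in $(\psi(z),\psi(z)+\gamma)$ such that Lemma 2.1 applies and $\dot l(x,\theta)$ is the derivative of $l(x,\cdot)$ at $\theta$ for almost every $x$. Almost every $\theta$ has these properties. Choose $z'>z$ in $J$ with $c=\theta-\psi(z')>0$.

Suppose that $g(z)>\theta$. Then $B=\{i:z_i\le z',\ g(z_i)>\theta\}$ is an interval of indices containing all $i$ with $z_i\in[z,z']$. Lowering $g$ slightly on $B$ is admissible. It also preserves the null hypothesis, because either $\theta\ge0$ or $z'<z_0$. Optimality and concavity therefore give $\sum_{i\in B}\dot l(X_i,\theta)\ge0$.

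For $z_i\le z'$, concavity also gives $(\theta-\theta_i)\dot l(X_i,\theta)\le l(X_i,\theta)-l(X_i,\theta_i)$. Since $c\le\theta-\theta_i$, Jensen's inequality yields $E\exp\{c\,\dot l(X_i,\theta)\}\le1$. Sum leftward from $z$ and apply the maximal inequality for nonnegative supermartingales. This shows that the part of the sum with $z_i<z$ is at most $O_p(1)$. The part with $z_i\in[z,z']$ tends to $-\infty$ in probability, by (A.1), Lemma 2.1 and Chebyshev's inequality. Hence $P\{g(z)>\theta\}\to0$.

(ii) We adapt Wald's consistency argument. For an interval $B\subset\Theta$ and $\eta\in\psi(\tilde I)$, put
$$y(x,\eta,B)=2\log\frac{p(x,\eta)+\sup_{\theta\in B}p(x,\theta)}{2p(x,\eta)},\qquad h(\eta,B)=E_\eta\,y(X,\eta,B).$$
Then $y(x,\eta,B)\ge l(x,\theta)-l(x,\eta)$ for $\theta\in B$, and the second moments $E_\eta y^2$ are uniformly bounded. Also $h(\eta,\{\theta\})\le0$, with equality only for $\theta=\eta$.

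If $\eta_j\to\eta$ in $\psi(\tilde I)$ and $B_j$ shrinks to $\theta$, then $h(\eta_j,B_j)\to h(\eta,\{\theta\})$. This follows from pointwise convergence, Scheffé's lemma and uniform integrability.

Given $\varepsilon>0$, take a compact interval $\tilde I_0\subset\tilde I$ that eventually contains all but $\varepsilon n$ design points. By compactness, partition $\Theta$ into finitely many intervals $B$ such that $h(\eta,B)\le h(\eta,\{\theta\})+\varepsilon$ for $\theta\in B$ and $\eta\in\psi(\tilde I_0)$. Each set $\{i:g(z_i)\in B\}$ is an interval of indices. Kolmogorov's maximal inequality therefore gives
$$0\le\ell_n(g)-\ell_n(\psi)\le\sum_{z_i\in\tilde I_0}h(\theta_i,\{g(z_i)\})+C\varepsilon n+O_p(\sqrt n),$$
with $C$ independent of $\varepsilon$.

If $g(z)>\psi(z)+\gamma$, then $g\ge\psi+\gamma/2$ on a fixed interval $[z,z']\subset J$, which we include in $\tilde I_0$. By (A.1) and the continuity of $h$, the sum is then at most $-cn$ for large $n$, where $c>0$ does not depend on $\varepsilon$. Taking $\varepsilon<c/C$ shows that this event has probability tending to zero. $\square$
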